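\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\def\k{{\Bbbk}}
\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BC{{\mathbb C}}
\def\CC{{\mathcal C}}
\def\CS{{\mathcal S}}
\def\e{{\epsilon}}
\def\Lam{{\Lambda}}
\renewcommand\o{\otimes}
\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\co{\operatorname{co}}
\newcommand\YD[1]{{}^{#1}_{#1}\mathcal{YD}}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[On semisimple braided Hopf algebras]{On semisimple braided Hopf algebras over non-semisimple Hopf algebras}
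\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that, in characteristic zero, the components of non-zero degree of a finite-dimensional $\BZ$-graded Hopf algebra act and coact trivially on every semisimple Hopf algebra in its Yetter-Drinfeld category. This gives a braided Larson-Radford theorem over all pointed Hopf algebras with abelian group, and over all bosonizations of Nichols algebras by semisimple Hopf algebras: a semisimple braided Hopf algebra can be realized over a semisimple Hopf algebra, and the squared antipode of the biproduct is the identity on it. Over the small quantum groups, under the usual restrictions on the root of unity, all semisimple braided Hopf algebras are trivial. We apply these results to Hopf algebras of dimension $p^2d$ with $p\nmid d$.
\end{abstract}
\maketitle

\section*{Introduction}
All Hopf algebras in this paper are finite-dimensional over an algebraically closed field $\k$ of characteristic zero. Their classification by dimension rests on the theorem of Larson and Radford \cite{LR1,LR2} that a Hopf algebra is semisimple if, and only if, its antipode satisfies $S^2=\id$. A second basic tool is Radford's biproduct \cite{Ra85}. If $H$ has a projection onto a Hopf subalgebra $B$, then $H\cong R\times B$ for a braided Hopf algebra $R$ in the Yetter-Drinfeld category $\YD{B}$.

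In classification problems one often finds that $B$ is a known non-semisimple Hopf algebra, while a trace criterion of Andruskiewitsch and Schneider \cite{AS} forces $R$ to be semisimple. The Larson-Radford theorem does not apply to such an $R$, and one has to decide whether the nilpotent part of $B$ can act on it. Cheng and Ng \cite{CN} met this problem in dimension $4p$, where $B$ is the Sweedler algebra $H_4$ and $\dim R=p$. They showed that $R$ is trivial for $p=3,5,7,11$, and left the other primes open. Over group algebras much more is known; see for instance the triviality theorems of Sommerh\"auser \cite{So}.

We solve the problem for every graded Hopf algebra $B$ and every semisimple $R$, with no condition on the dimensions.

\begin{mainthm}\label{t:main}
Let $B=\bigoplus_{j\in\BZ}B_j$ be a $\BZ$-graded Hopf algebra, and $R$ a braided Hopf algebra in $\YD{B}$ which is semisimple as an algebra. Then $B_j$ acts by zero on $R$ for all $j\ne0$, and the coaction of $R$ takes values in $B_0\o R$.
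\end{mainthm}

We say that a Hopf algebra $B$ is of \emph{graded type} if $\YD{B}$ is equivalent, as a braided tensor category, to $\YD{B'}$ for a graded Hopf algebra $B'=\bigoplus_{j\ge0}B'_j$ with $B'_0$ semisimple. This class contains the bosonizations of all finite-dimensional Nichols algebras over semisimple Hopf algebras. It is closed under duals, Drinfeld twists and cocycle deformations. It contains every pointed Hopf algebra with abelian group of group-like elements, since such a Hopf algebra is a cocycle deformation of its associated graded Hopf algebra \cite{AGI}. For this class we obtain a braided form of the Larson-Radford theorem.

\begin{mainthm}\label{t:LR}
Let $B$ be of graded type, $R$ a braided Hopf algebra in $\YD{B}$, and $S$ the antipode of $R\times B$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $R$ is semisimple as an algebra;
\item[(ii)] $\Tr(S^2|_R)\ne0$;
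\item[(iii)] $S^2|_R=\id_R$.
\end{enumerate}
If they hold, then $R$ generates a semisimple tensor subcategory of $\YD{B}$. Moreover $R$, with the same structure maps and braiding, is a braided Hopf algebra over a semisimple Hopf algebra.
\end{mainthm}

Thus no new semisimple braided Hopf algebras appear over these non-semisimple bases. For ordinary Hopf algebras we deduce the following splitting theorem. Here $u_q(\mathfrak g)$ is the small quantum group of a simple Lie algebra $\mathfrak g$. The order of $q$ is assumed to be odd, greater than $1$, prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$.

\begin{mainthm}\label{t:split}
Let $H$ be a Hopf algebra with a projection onto a Hopf subalgebra $B$. Suppose that $\ord(S^2)$ is a power of a prime which does not divide $\dim H/\dim B$.
\begin{enumerate}
\item[(i)] If $B=N\times B_0$, where $B_0$ is semisimple and $N$ is a connected graded braided Hopf algebra, then $H\cong N\times H_0$ for a semisimple Hopf algebra $H_0$. In particular, the coradicals of $H$ and $H^*$ are Hopf subalgebras.
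\item[(ii)] If $B=u_q(\mathfrak g)$, then $H\cong K\o u_q(\mathfrak g)$ for a semisimple Hopf algebra $K$.
\end{enumerate}
\end{mainthm}

Corollary \ref{c:p2d} specializes this to dimension $p^2d$, and Corollary \ref{c:H4} treats the case of \cite{CN} for all primes.

These results have two limitations. First, they do not produce skew primitive elements. So they do not settle the conjecture of \cite{CN} on dimension $pq^2$, nor the question whether Hopf algebras of square-free dimension are semisimple, which was recently answered in dimension $pq$ \cite{ZLY}. Second, we have not been able to remove the hypothesis on $B$ from Theorem \ref{t:LR}.

\begin{conj}
Theorem \ref{t:LR} holds for every finite-dimensional Hopf algebra $B$ over $\k$.
\end{conj}

The proof of Theorem \ref{t:main} has two parts. After the preliminaries of Section \ref{s:1}, we show in Sections \ref{s:2} and \ref{s:3} that the grading of $B$ extends to $R\times B$. The models for this part are Radford's theorem on automorphism groups \cite{Ra90} and \c Stefan's rigidity theorem \cite{St}. The new difficulty is that $R$ may have self-extensions as an object of $\YD{B}$. We overcome it by applying the vanishing of derivations to an extension class. In the second part we compare the zeros of two Hilbert series. Section \ref{s:4} contains the auxiliary fact needed for this, and Section \ref{s:5} completes the proofs of Theorems \ref{t:main} and \ref{t:LR}. Theorem \ref{t:split} and its corollaries are proved in Section \ref{s:6}.

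\section{Notation and Preliminaries}\label{s:1}
Let $B$ be a Hopf algebra. The objects of $\YD{B}$ are the finite-dimensional left Yetter-Drinfeld modules. We write $b\triangleright v$ for the action and $\rho(v)=v_{-1}\o v_0$ for the coaction. The braiding is
$$
c(v\o w)=(v_{-1}\triangleright w)\o v_0 .
$$
An element of $X\in\YD{B}$ is \emph{invariant} if it is the image of $1$ under a morphism $\k\to X$. By naturality, the braiding is the ordinary flip when one of its two arguments is invariant.

The structure maps of a braided Hopf algebra $R$ are denoted by $m,\eta,\Delta,\e,S_R$. The biproduct $R\times B$ is the space $R\o B$ with the smash product and the smash coproduct. We regard $R$ as a subalgebra of it. The antipode of $R\times B$ satisfies $S(r)=S_B(r_{-1})S_R(r_0)$ for $r\in R$, and hence
\begin{equation}\label{eq:S2}
S^2(r)=S_B(r_{-1})\,S_R^2(r_0)\,S_B^2(r_{-2})=S_B(r_{-1})\triangleright S_R^2(r_0).
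\end{equation}

We use the following known results.
\begin{enumerate}
\item[(F1)] The antipode of a Hopf algebra has finite order \cite{Ra76}. A Hopf algebra is semisimple if, and only if, it is cosemisimple, if, and only if, $S^2=\id$ \cite{LR1,LR2}.
\item[(F2)] If $\Tr(S^2|_R)\ne0$, then $R$ and $R^*$ are semisimple algebras \cite[Theorem 7.3]{AS}.
\item[(F3)] The map $S_R$ is bijective, and a non-zero integral of $R^*$ is a Frobenius form on $R$. If $R$ is semisimple, then the right integrals of $R$ and of $R^*$ define morphisms $\k\to R$ and $R\to\k$ in $\YD{B}$. See \cite{FMS,Doi} and \cite[(3.4) and Lemma 3.3]{CN}.
\end{enumerate}

Let $\CC$ be any $\k$-linear braided monoidal category, which we treat as strict. A Hopf algebra $R$ in $\CC$ will be called \emph{normalized} if $S_R$ is invertible and there are morphisms $\Lam:\mathbf 1\to R$ and $\lambda:R\to\mathbf 1$ such that
\begin{equation}\label{eq:norm}
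\begin{gathered}
m(\id\o\Lam)=\Lam\e=m(\Lam\o\id),\qquad \e\Lam=1,\\
(\id\o\lambda)\Delta=\eta\lambda=(\lambda\o\id)\Delta,\qquad \lambda\eta=1,\qquad \lambda\Lam\in\k^\times .
\end{gathered}
\end{equation}

\begin{lem}\label{l:norm}
Let $R$ be a braided Hopf algebra in $\YD{B}$ which is semisimple as an algebra. Then $\Tr(S^2|_R)\ne0$ and $R$ is normalized.
\end{lem}
\begin{proof}
We use the positivity argument of Larson and Radford. The map $S^2|_R$ is an algebra automorphism of finite order, so it permutes the matrix blocks of $R$. On a block which it preserves, it is conjugation by a matrix $a$ of finite order. Its trace on that block is $\Tr(a)\Tr(a^{-1})$, a cyclotomic number which is non-negative in every complex embedding. The one-dimensional block belonging to $\e$ contributes $1$. Hence $\Tr(S^2|_R)\ne0$, and $R^*$ is semisimple by (F2).

Let $\Lam\in R$ and $\lambda\in R^*$ be the primitive central idempotents belonging to the counits. They are two-sided integrals with $\e(\Lam)=\lambda(1)=1$, and they are morphisms by (F3). A Frobenius form does not vanish on the non-zero ideal $\k\Lam$, so $\lambda(\Lam)\ne0$.
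\end{proof}

\section{Normalized Hopf algebras in a braided category}\label{s:2}
In this section $R$ is a normalized Hopf algebra in a $\k$-linear braided monoidal category $\CC$, and we abbreviate $S_R$ as $S$. We do not assume that $\CC$ is abelian.

Tensor products of algebras are braided tensor products. For an algebra $C$, we write $*$ for the convolution product on $\Hom(R,C)$. An algebra map $\varphi:R\to C$ has convolution inverse $\varphi S$. For $z:\mathbf 1\to C$ we put $\hat z=z\e$, and we say that $z$ \emph{commutes with} $\varphi$ if $\hat z*\varphi=\varphi*\hat z$.

Let $i_1=\id\o\eta$ and $i_2=\eta\o\id$ be the two algebra maps $R\to R\o R$. Then
$$
\Delta=i_1*i_2\quad\text{and}\quad\Delta S=i_2S*i_1S .
$$
The adjoint coaction and the adjoint action are
$$
\gamma=(m\o\id)(\id\o c)(\Delta\o S)\Delta,\qquad \ad=m(m\o S)(\id\o c)(\Delta\o\id).
$$
By naturality of $c$, every morphism $f:R\to R$ satisfies
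\begin{equation}\label{eq:gamma}
i_1*i_2f*i_1S=(\id\o f)\gamma .
\end{equation}
Reversing all arrows preserves \eqref{eq:norm}. It interchanges $\Lam$ with $\lambda$, and $\gamma$ with $\ad$.

The next lemma is well known for ordinary Hopf algebras. See \cite{AMS} for the use of $\ad$-invariant integrals in splitting problems.

\begin{lem}\label{l:casimir}
Let $\omega=(\id\o S)\Delta\Lam$. Then
\begin{enumerate}
\item[(i)] $m\omega=\eta$ and $(m\o\id)(\id\o\omega)=(\id\o m)(\omega\o\id)$;
\item[(ii)] $\gamma\Lam=\eta\o\Lam$ and $\lambda\circ\ad=\e\o\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first equality is the antipode axiom. Put $y=\Delta\Lam$. Since $\Lam$ is a left integral, $\Delta*\hat y=\hat y$, and so $i_2*\hat y=i_1S*\hat y$. Explicitly,
$$
(\id\o m)(c\o\id)(\id\o y)=(m\o\id)(S\o y).
$$
Apply $\id\o S$, and use $Sm=m(S\o S)c$ and $(\id\o c)(c\o\id)(\id\o y)=y\o\id$. The result is
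$$
(\id\o m)(\omega\o S)=(m\o\id)(S\o\omega).
$$
Since $S$ is invertible, (i) follows.

(ii) We have $m(S\o S\Lam)=Sm(\Lam\o\id)=S\Lam\e$, so $S\Lam$ is a left integral. Therefore $S\Lam=m(\Lam\o S\Lam)=\Lam$. Dually, $\lambda S=\lambda$.

The mirror image of the proof of (i), starting from $\hat y*i_1=\hat y*i_2S$, shows that $\omega'=(S\o\id)y$ also satisfies (i). Put $\kappa=\lambda\Lam$. Then $(\id\o\lambda)\omega=\kappa\eta=(\lambda\o\id)\omega'$. Consider the morphism
$$
(\id\o\lambda m\o\id)(\omega\o\omega').
$$
It equals $\kappa\omega'$ by (i) for $\omega$, and it equals $\kappa\omega$ by (i) for $\omega'$. Hence $\omega=\omega'$.

Applying $(m\o\id)(\id\o\Delta)$ to this equality gives
$$
(i_1*\Delta S)\Lam=(i_1S*\Delta)\Lam=i_2\Lam .
$$
By \eqref{eq:gamma}, this reads $(\id\o S)\gamma\Lam=\eta\o\Lam=\eta\o S\Lam$. So $\gamma\Lam=\eta\o\Lam$. The second equality of (ii) follows by reversing arrows.
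\end{proof}

Let $\varphi:R\to C$ be an algebra map. A morphism $\nu:R\to C$ is a \emph{derivation along} $\varphi$ if $\nu m=m_C(\nu\o\varphi+\varphi\o\nu)$. Applying $m_C(\nu\o\varphi)$ to the second equality of Lemma \ref{l:casimir}(i), we find that every such $\nu$ is inner:
\begin{equation}\label{eq:inner}
\nu=\hat J*\varphi-\varphi*\hat J,\qquad\text{where } J=m_C(\nu\o\varphi)\omega .
\end{equation}

\begin{prop}\label{p:bider}
Let $\alpha:R\to R$ be a morphism such that
$$
\alpha m=m(\alpha\o\id+\id\o\alpha)\quad\text{and}\quad\Delta\alpha=(\alpha\o\id+\id\o\alpha)\Delta .
$$
Then $\alpha=0$.
\end{prop}
\begin{proof}
Put $\beta=\alpha*S$ and $a=\beta\Lam=m(\alpha\o\id)\omega$. By \eqref{eq:inner} with $\varphi=\id$, it is enough to show that $a=0$. Using \eqref{eq:gamma}, we compute
$$
\Delta\beta=\Delta\alpha*\Delta S=(i_1\alpha*i_2+i_1*i_2\alpha)*i_2S*i_1S=i_1\beta+(\id\o\beta)\gamma .
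$$
Lemma \ref{l:casimir}(ii) now gives $\Delta a=a\o\eta+\eta\o a$. Applying $\id\o\lambda$, we obtain $\eta\lambda a=a+\eta\lambda a$. Thus $a=0$.
\end{proof}

\begin{lem}\label{l:ptrace}
Let $\varphi:R\to C$ be an algebra map. If $z:\mathbf 1\to C\o R$ commutes with $(\varphi\o\id)\Delta$, then $z'=(\id\o\lambda)z$ commutes with $\varphi$.
\end{lem}
\begin{proof}
Let $j_1=\varphi\o\eta$ and $j_2=\eta_C\o\id$, so that $(\varphi\o\id)\Delta=j_1*j_2$. The hypothesis can be written as
\begin{equation}\label{eq:conj}
j_2*\hat z*j_2S=j_1S*\hat z*j_1 .
\end{equation}
Since $z\o\id_R=c_{R,C\o R}(\id_R\o z)$, the left side equals
$$
(\id_C\o\ad)(c_{R,C}\o\id_R)(\id_R\o z).
$$
By Lemma \ref{l:casimir}(ii), its composite with $\id\o\lambda$ is $\widehat{z'}$. On the other hand, $\id\o\lambda$ is a map of $C$-bimodules, so its composite with the right side of \eqref{eq:conj} is $\varphi S*\widehat{z'}*\varphi$. Therefore $\varphi*\widehat{z'}=\widehat{z'}*\varphi$.
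\end{proof}

\section{Extending a grading to the biproduct}\label{s:3}
In this section $B=\bigoplus_jB_j$ is a $\BZ$-graded Hopf algebra and $R$ is a normalized Hopf algebra in $\YD{B}$. Define $\delta:B\to B$ by $\delta(b)=jb$ for $b\in B_j$. A \emph{degree operator} on $X\in\YD{B}$ is a linear map $D:X\to X$ such that
\begin{equation}\label{eq:degree}
D(b\triangleright v)=\delta(b)\triangleright v+b\triangleright Dv,\qquad \rho D=(\delta\o\id+\id\o D)\rho .
\end{equation}

\begin{lem}\label{l:degree}
The object $R$ admits a degree operator.
\end{lem}
\begin{proof}
Let $\k[\hbar]$ be the ring of dual numbers, with $\hbar^2=0$. The map $\psi=\id+\hbar\delta$ is an automorphism of the $\k[\hbar]$-Hopf algebra $B[\hbar]$. For $X\in\YD{B}$, let $X^\delta$ be the space $X[\hbar]$ with the action $b\o v\mapsto\psi(b)\triangleright v$ and the coaction $(\psi^{-1}\o\id)\rho$. It is a Yetter-Drinfeld module over $B$, and there is an exact sequence
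$$
0\to X\xrightarrow{\ \hbar\ }X^\delta\to X\to0 .
$$
Let $\alpha_X\in\Ext^1(X,X)$ be its class. The map $v\mapsto v+\hbar Dv$ splits the sequence exactly when $D$ satisfies \eqref{eq:degree}. So we have to prove that $\alpha_R=0$.

The sequence is functorial in $X$. Moreover, $(X\o Y)^\delta=X^\delta\o_{\k[\hbar]}Y^\delta$ is the Baer sum of $X^\delta\o Y$ and $X\o Y^\delta$. Hence
\begin{equation}\label{eq:alpha}
f\alpha_X=\alpha_Yf\ \text{ for every }f:X\to Y,\qquad \alpha_{X\o Y}=\alpha_X\o\id+\id\o\alpha_Y .
\end{equation}

Let $\CC$ be the category with the same objects as $\YD{B}$ and with morphism spaces $\Hom(X,Y)\oplus\Ext^1(X,Y)$. A morphism and an extension class are composed by pullback or pushout. The tensor product of an extension class with an identity is obtained by tensoring the exact sequence. The composite and the tensor product of two extension classes are defined to be zero. Since $\o$ is exact in each variable, $\CC$ is a $\k$-linear monoidal category. The braiding is a natural isomorphism of exact functors in each variable, so it is also natural with respect to extension classes. Thus $\CC$ is braided.

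The identities \eqref{eq:norm} remain true in $\CC$, so $R$ is a normalized Hopf algebra there. By \eqref{eq:alpha} with $f=m$ and $f=\Delta$, the morphism $\alpha_R$ of $\CC$ satisfies the hypotheses of Proposition \ref{p:bider}. Therefore $\alpha_R=0$.
\end{proof}

\begin{lem}\label{l:hopfdegree}
The object $R$ admits a degree operator which is both a derivation and a coderivation.
\end{lem}
\begin{proof}
For a linear map $D:R\to R$, let $D^{(n)}=\sum_{i=1}^{n}\id^{\o(i-1)}\o D\o\id^{\o(n-i)}$. If $D$ is a degree operator, the following statements are immediate from \eqref{eq:degree}:
\begin{itemize}
\item $D^{(n)}$ is a degree operator on $R^{\o n}$, and $D^{(2)}$ commutes with $c$;
\item if $f:R^{\o a}\to R^{\o b}$ is a morphism, then so is $D^{(b)}f-fD^{(a)}$;
\item the sum of $D$ and a morphism $R\to R$ is a degree operator.
\end{itemize}
We start with a degree operator $D$ given by Lemma \ref{l:degree} and correct it twice.

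The morphism $\mu=Dm-mD^{(2)}$ satisfies
$$
r\mu(s,t)-\mu(rs,t)+\mu(r,st)-\mu(r,s)t=0 .
$$
Write $\omega=\omega^1\o\omega^2$, and define a morphism $g:R\to R$ by $g(s)=\omega^1\mu(\omega^2,s)$. Put $r=\omega^2$ in the equation above and multiply by $\omega^1$ on the left. Lemma \ref{l:casimir}(i) gives
$$
\mu(s,t)=sg(t)-g(st)+g(s)t .
$$
So $D+g$ is a derivation, and we replace $D$ by $D+g$.

Now $D^{(2)}$ is a derivation of the algebra $R\o R$, because it commutes with $c$. Hence the morphism $\nu=D^{(2)}\Delta-\Delta D$ is a derivation along $\Delta$. By \eqref{eq:inner}, there is an invariant element $J\in R\o R$ with
$$
\nu(r)=[J,\Delta(r)]\quad\text{for all }r\in R .
$$
Let $\Delta_3=(\Delta\o\id)\Delta=(\id\o\Delta)\Delta$. Computing $D^{(3)}\Delta_3-\Delta_3D$ in two ways, we find
$$
(\nu\o\id)\Delta+(\Delta\o\id)\nu=(\id\o\nu)\Delta+(\id\o\Delta)\nu .
$$
Since $J$ is invariant, this says that the invariant element
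$$
z=J\o1+(\Delta\o\id)(J)-1\o J-(\id\o\Delta)(J)
$$
commutes with $\Delta_3(R)$. Put $a=(\id\o\lambda)(J)$. By Lemma \ref{l:ptrace} with $\varphi=\Delta$, the element
$$
(\id\o\id\o\lambda)(z)=J+\Delta(a)-1\o a-a\o1
$$
commutes with $\Delta(R)$. As $a$ is invariant, the inner derivation $I=[a,-]$ is a morphism, and
$$
\nu(r)=[a\o1+1\o a-\Delta(a),\,\Delta(r)]=I^{(2)}\Delta(r)-\Delta I(r).
$$
Therefore the degree operator $D-I$ is both a derivation and a coderivation.
\end{proof}

\begin{prop}\label{p:grading}
There are a positive integer $M$ and a $\BZ$-grading $R=\bigoplus_iR_i$, compatible with $m$ and $\Delta$, such that
\begin{equation}\label{eq:graded}
B_j\triangleright R_i\subseteq R_{i+Mj},\qquad \rho(R_i)\subseteq\bigoplus_jB_j\o R_{i-Mj}.
\end{equation}
Consequently $R\times B$ is a $\BZ$-graded Hopf algebra in which $R_i\o B_j$ has degree $i+Mj$.
\end{prop}
\begin{proof}
Let $D$ be as in Lemma \ref{l:hopfdegree}. Its generalized eigenspaces grade $R$ by the additive subgroup $\Gamma$ of $\k$ generated by $1$ and the eigenvalues of $D$. This grading is compatible with $m$, $\Delta$, $\triangleright$ and $\rho$. The group $\Gamma$ is finitely generated and torsion-free, so there is a homomorphism $\Gamma\to\BZ$ sending $1$ to a positive integer $M$. The induced $\BZ$-grading satisfies \eqref{eq:graded}. The multiplication and comultiplication of $R\times B$ are composites of homogeneous maps, so the last assertion follows.
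\end{proof}

\section{Zeros of Hilbert series}\label{s:4}
Let $H=\bigoplus_jH_j$ be a $\BZ$-graded Hopf algebra of dimension $n$, and let $h(t)=\sum_j(\dim H_j)t^j$. We need the following auxiliary fact.

\begin{prop}\label{p:zeros}
Every zero of $h$ in $\BC^\times$ is a root of unity.
\end{prop}

For the known Nichols algebras this phenomenon is discussed in \cite{LL}. We include a proof because we have no reference for the general statement. The congruence \eqref{eq:cong} below adapts the proof of Cauchy's theorem by Kashina, Sommerh\"auser and Zhu \cite{KSZ}; see \cite{GLL} for another non-semisimple adaptation. The operator $\tau$ is the cyclic operator of Connes and Moscovici \cite{CM}, and the traces \eqref{eq:trace} are twisted forms of the indicators of \cite{KMN}.

The graded Hopf algebra $H$ is defined over a finitely generated field $\k_0$, so we may assume that $\k_0\subset\k=\BC$. Let $\k_1=\k_0\cap\overline\BQ$. This is a number field, and we put $c_0=[\k_1:\BQ]$. Let $\overline\BZ$ be the ring of all algebraic integers.

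Fix a root of unity $\zeta$. Let $\sigma$ be the Hopf algebra automorphism which acts on $H_j$ by $\zeta^j$. Let $s$ be the least common multiple of the orders of $\zeta$ and $S^2$. Put
$$
\phi=\sigma S^{-2}\quad\text{and}\quad w=\phi*\phi^2*\cdots*\phi^s .
$$
Then $\phi^s=\id$, and $w$ is an element of the convolution algebra $\End_\k(H)$.

\begin{lem}\label{l:unip}
Some positive convolution power of $w$ is unipotent. If $e$ is the least such exponent, then every prime $\ell$ with $\ell\mid e$ and $\ell\nmid s$ satisfies $\ell\le c_0n^2+1$.
\end{lem}
\begin{proof}
For any Hopf algebra, let $T_r=\id*S^{-2}*\cdots*S^{-2(r-1)}$ and $T_0=\eta\e$. Etingof and Gelaki \cite[Remark 2.2 and Corollary 2.4]{EG} proved that there is a positive integer $E$ with the following property: for every multiple $r$ of $E$, one has $\sum_{k=0}^N(-1)^k\binom NkT_{rk}=0$ for some $N$.

Apply this to $H\rtimes\langle g\rangle$, where $g$ is a group-like element of order $s$ acting by $\sigma$. For $x\in H$ we have
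$$
T_r(xg)=(\id*\phi*\cdots*\phi^{r-1})(x)\,g^r .
$$
So $T_{sk}(xg)=\phi^{-1}(w^{*k}(x))$, and it follows that $w^{*E}$ is unipotent.

Suppose that $\ell\mid e$ and $\ell\nmid s$. Then a primitive $\ell$-th root of unity $\xi$ is a power of an eigenvalue of $w$. The element $w$ lies in an algebra of dimension $n^2$ over $\k_0(\zeta)$. Since $\k_0$ and $\overline\BQ$ are linearly disjoint over $\k_1$, we get
$$
n^2\ge[\k_0(\zeta,\xi):\k_0(\zeta)]=[\k_1(\zeta,\xi):\k_1(\zeta)]\ge(\ell-1)/c_0 .\qedhere
$$
\end{proof}

\begin{lem}\label{l:poly}
There is a polynomial $F\in\overline\BQ[X]$ with the following property. If $r>1$ is a power of a prime $\ell$ and $r\equiv1\pmod{se}$, then $F(r)\in\overline\BZ$ and
\begin{equation}\label{eq:cong}
F(r)\equiv h(\zeta)^{r-1}\pmod{\mathfrak l}
\end{equation}
for every maximal ideal $\mathfrak l$ of $\overline\BZ$ containing $\ell$.
\end{lem}
\begin{proof}
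For $r\ge2$, let $V_r=\k\o_HH^{\o r}$, where $H$ acts diagonally by left multiplication. The maps
$$
[x\o y]\mapsto S(x)\cdot y\quad\text{and}\quad[y\o x]\mapsto S^{-1}(x)\cdot y\qquad(x\in H,\ y\in H^{\o(r-1)})
$$
are isomorphisms from $V_r$ onto $H^{\o(r-1)}$. Hence $\tau[x\o y]=[y\o S^2(x)]$ defines an operator on $V_r$. A Hopf algebra automorphism $\theta$ of $H$ induces an operator $\theta_r$ on $V_r$ which commutes with $\tau$. Clearly $\tau^r=(S^2)_r$.

Identify $V_r$ with $H^{\o(r-1)}$ by the second isomorphism. Then $\theta_r=\theta^{\o(r-1)}$, and
$$
\phi_r\tau(x\o y^2\o\cdots\o y^{r-1})=\phi(z_1y^2)\o\cdots\o\phi(z_{r-2}y^{r-1})\o\phi(z_{r-1}),
$$
where $z_1\o\cdots\o z_{r-1}$ is the iterated coproduct of $z=S(x)$. Taking partial traces from the last factor to the second, we obtain
\begin{equation}\label{eq:trace}
\Tr(\phi_r\tau)=\Tr\big((\phi*\phi^2*\cdots*\phi^{r-1})\circ S\big).
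\end{equation}

Now let $r=1+sek$ with $k\ge1$. The right side of \eqref{eq:trace} is $\Tr((w^{*e})^{*k}\circ S)$. Since $w^{*e}$ is unipotent, this is a polynomial in $k$, and hence a polynomial $F(r)$ in $r$. On the other hand,
$$
\phi_r\tau=\sigma_r\,\tau^{1-r}\quad\text{and}\quad(\tau^{1-r})^r=(S^2)_r^{1-r}=\id .
$$
So $F(r)$ is a sum of roots of unity for all these $r$, and the coefficients of $F$ are algebraic. If $r$ is a power of $\ell$, then every eigenvalue of $\tau^{1-r}$ is congruent to $1$ modulo $\mathfrak l$. As $\tau^{1-r}$ commutes with $\sigma_r$, we conclude that $F(r)\equiv\Tr(\sigma_r)=h(\zeta)^{r-1}$.
\end{proof}

\begin{lem}\label{l:unit}
Let $\ell$ be a prime greater than $\ord(S^2)$ and $c_0n^2+1$, and let $\mathfrak l$ be a maximal ideal of $\overline\BZ$ containing $\ell$. If the order of $\zeta$ is prime to $\ell$ and $h(\zeta)\ne0$, then $h(\zeta)\notin\mathfrak l$.
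\end{lem}
\begin{proof}
We first show that $F(0)=1$. Let $r$ be a prime with $r\equiv1\pmod{se}$, and let $\mathfrak r$ be a maximal ideal above it. If $r$ is large, then $h(\zeta)\notin\mathfrak r$ and the coefficients of $F$ are integral at $\mathfrak r$. Also $h(\zeta)^r\equiv h(\zeta^r)=h(\zeta)$ modulo $\mathfrak r$. Lemma \ref{l:poly} then gives
$$
F(0)\equiv F(r)\equiv h(\zeta)^{r-1}\equiv1\pmod{\mathfrak r}.
$$
There are infinitely many such primes $r$, so $F(0)=1$.

By Lemma \ref{l:unip}, $\ell\nmid se$. Hence there are arbitrarily large powers $r$ of $\ell$ with $r\equiv1\pmod{se}$. For a sufficiently large one, $F(r)-F(0)$ has positive valuation at $\mathfrak l$. By \eqref{eq:cong}, $h(\zeta)^{r-1}\equiv1\pmod{\mathfrak l}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zeros}]
Suppose that $h$ has a zero in $\BC^\times$ which is not a root of unity. Let $f\in\BZ[t]$ be its primitive minimal polynomial. By Gauss's lemma, $f$ divides $h$ in $\BZ[t^{\pm1}]$. Let $\Phi$ be the product of the cyclotomic polynomials which divide $h$.

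Choose $\ell$ and $\mathfrak l$ as in Lemma \ref{l:unit}, with $\ell$ dividing neither the leading nor the constant coefficient of $f$, nor the resultant of $f$ and $\Phi$. Then $f$ has a non-zero root in $\overline\BZ/\mathfrak l\cong\overline{\mathbb F}_\ell$, and this root is not a root of $\Phi$. It is the residue of a root of unity $\zeta$ of order prime to $\ell$. We have $\Phi(\zeta)\ne0$, and so $h(\zeta)\ne0$. But $f(\zeta)\in\mathfrak l$, and so $h(\zeta)\in\mathfrak l$. This contradicts Lemma \ref{l:unit}.
\end{proof}

\section{Semisimple braided Hopf algebras over graded Hopf algebras}\label{s:5}
\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:norm}, $R$ is normalized, so it has a grading as in Proposition \ref{p:grading}. Let $h_R$ and $h_B$ be the Hilbert series of $R$ and $B$. The Hilbert series of $R\times B$ is $h_R(t)h_B(t^M)$. By Proposition \ref{p:zeros}, all zeros of $h_R$ in $\BC^\times$ lie on the unit circle.

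The derivation of $R$ which acts by $i$ on $R_i$ annihilates the central idempotents. On each matrix block $\End_\k(V)$ it is therefore an inner derivation, which is diagonalizable with integer eigenvalues. So the grading of this block is induced by a $\BZ$-grading of $V$. If $f_V$ denotes the Hilbert series of $V$, then
$$
h_R(t)=\sum_Vf_V(t)f_V(t^{-1}).
$$
For $|t|=1$ each term equals $|f_V(t)|^2$, and the block belonging to $\e$ contributes $1$. Thus $h_R(t)\ge1$ on the unit circle.

It follows that $h_R$ has no zero in $\BC^\times$, so it is a monomial. Since $1\in R_0$, we have $R=R_0$. The theorem now follows from \eqref{eq:graded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LR}]
Clearly (iii) implies (ii), and (ii) implies (i) by (F2). Assume (i). Choose a braided equivalence $\YD{B}\simeq\YD{B'}$ as in the definition of graded type, and let $R'$ be the image of $R$. By Lemma \ref{l:norm}, $R$ is normalized, and hence so is $R'$. Lemma \ref{l:casimir}(i) provides a separability idempotent for $R'$. Therefore Theorem \ref{t:main} applies to $R'$.

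Consider the full subcategory of $\YD{B'}$ whose objects are annihilated by $B'_j$ for all $j>0$ and have coaction with coefficients in $B'_0$. It is closed under direct sums, subquotients, tensor products and duals, and it contains $R'$. Each of its objects belongs to $\YD{B'_0}$ and has the same subobjects there. The category $\YD{B'_0}$ is semisimple, because $B'_0$ is semisimple and cosemisimple. Hence the tensor subcategory $\CS$ of $\YD{B}$ generated by $R$ is semisimple.

Identify $\YD{B}$ with the category of modules over the Drinfeld double. Then $\CS$ is the category of modules over a quasitriangular quotient Hopf algebra $A$, and $A$ is semisimple. The $R$-matrix of $A$ gives a braided tensor functor $\CS\to\YD{A}$ which preserves underlying vector spaces. So $R$, with the same structure maps and braiding, is a braided Hopf algebra over $A$. If $\Lam_A$ is a non-zero integral of $A$, then $\Lam\o\Lam_A$ is a left integral of $R\times A$ with non-zero counit. Thus $R\times A$ is semisimple, and its squared antipode is the identity by (F1).

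It remains to see that the squared antipodes of $R\times A$ and $R\times B$ agree on $R$. By \eqref{eq:S2}, for $r\in R$ and $f\in R^*$,
$$
f(S^2(r))=\operatorname{ev}\big(c_{R,R^*}(S_R^2(r)\o f)\big),
$$
where $\operatorname{ev}:R^*\o R\to\k$ is the evaluation. The right side depends only on $S_R$ and on the braided category $\CS$ with its forgetful functor. This proves (iii).
\end{proof}

\begin{cor}\label{c:uq}
Every semisimple braided Hopf algebra $R$ over $u_q(\mathfrak g)$ has trivial action and trivial coaction. In particular, $R$ is an ordinary Hopf algebra.
\end{cor}
\begin{proof}
Grade $u_q(\mathfrak g)$ by $\deg E_i=1$, $\deg F_i=-1$ and $\deg K_i=0$. By Theorem \ref{t:main}, $E_i$ and $F_i$ act by zero on $R$, and hence so does $K_i-K_i^{-1}$. Since $K_i$ has odd order, it acts as the identity. So the action is trivial.

The Yetter-Drinfeld condition now says that the coefficient coalgebra of $R$ is central in $u_q(\mathfrak g)$. The Hopf subalgebra which it generates is commutative, hence cosemisimple by (F1). It is also pointed, so it is spanned by central group-like elements. Under our assumptions on $q$, the only such element is $1$. So the coaction is trivial.
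\end{proof}

\begin{remark}
Semisimplicity of $R$ cannot be omitted from Theorem \ref{t:main}. The Borel part of $u_q(\mathfrak{sl}_3)$ projects onto the Hopf subalgebra generated by $K_1,K_2,E_1$, and $E_1$ acts non-trivially on the coinvariants of this projection.
\end{remark}

\section{Hopf algebras with a projection, and dimension $p^2d$}\label{s:6}
\begin{proof}[Proof of Theorem \ref{t:split}]
Write $H=R\times B$, and let $p$ be the prime in the statement. The eigenvalues of $S^2|_R$ are roots of unity of $p$-power order. So $\Tr(S^2|_R)$ is congruent to $\dim R$ modulo a prime above $p$, and in particular it is not zero. By (F2), $R$ is semisimple. Statement (ii) now follows from Corollary \ref{c:uq}, with $K=R$.

In case (i), Theorem \ref{t:main} shows that $H_j=R\o B_j$ defines a Hopf algebra grading of $H$ by non-negative integers, with $H_0=R\times B_0$. The Hopf algebra $H_0$ is semisimple, because the product of the integrals of $R$ and $B_0$ is an integral with non-zero counit. The coinvariants of the projection $H\to H_0$ contain $N$ and have dimension $\dim H/\dim H_0=\dim N$. Thus $H\cong N\times H_0$. The coradical of a non-negatively graded coalgebra lies in degree zero, so the coradicals of $H$ and $H^*$ are $H_0$ and $H_0^*$.
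\end{proof}

\begin{cor}\label{c:p2d}
Let $p$ be a prime and $H$ a Hopf algebra of dimension $p^2d$ with $p\nmid d$. Suppose that $\ord(S^2)$ is a power of $p$, and that both $H$ and $H^*$ contain a Taft algebra of dimension $p^2$ as a Hopf subalgebra. Then $H$ is the biproduct of the quantum line $\k[x]/(x^p)$ and a semisimple Hopf algebra of dimension $pd$.
\end{cor}
\begin{proof}
We follow the proof of \cite[Proposition 3.2]{CN}. Let $T\subseteq H$ be a Taft subalgebra, and $\pi:H\to T'$ the surjection dual to a Taft subalgebra of $H^*$. By \cite[Theorem 6.1]{Sk}, every relative Hopf module over a coideal subalgebra of $H$ is free over that subalgebra. In particular, $T$ and $H^{\co\pi}$ are free over $T^{\co\pi}$. Their dimensions are $p^2$ and $d$, so $T^{\co\pi}=\k$. Since $\dim T=\dim T^{\co\pi}\cdot\dim\pi(T)$, the restriction $\pi|_T$ is an isomorphism. So $H$ projects onto $T$, and Theorem \ref{t:split}(i) applies.
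\end{proof}

\begin{remark}
One Taft subalgebra is not enough. For distinct primes $p$ and $q$, let $H$ be the Hopf algebra $\mathcal A(\tau,1)^*$ of dimension $pq^2$ described in the introduction of \cite{CN}. It contains a Taft algebra of dimension $q^2$, and $\ord(S^2)=q$. Its dual is pointed with cyclic group. If $H$ were a biproduct as in Corollary \ref{c:p2d}, the semisimple factor would therefore be a cyclic group algebra, and $H$ would be pointed. But $H$ is not pointed \cite{Ra75}.
\end{remark}

We finish with the case studied in \cite[Sections 3 and 4]{CN}.

\begin{cor}\label{c:H4}
For every odd prime $p$, each $p$-dimensional braided Hopf algebra in $\YD{H_4}$ is the group algebra $\k[\BZ_p]$ with trivial action and coaction.
\end{cor}
\begin{proof}
Such a braided Hopf algebra is semisimple by \cite[Theorem 3.1]{CN}. By Theorem \ref{t:main}, the skew primitive generator of $H_4$ acts on it by zero. By \cite[Proposition 3.6]{CN}, this forces it to be a commutative ordinary Hopf algebra with trivial action and coaction. Having dimension $p$, it is $\k[\BZ_p]$.
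\end{proof}

\begin{thebibliography}{KMN}
\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Hopf algebras of order $p^2$ and braided Hopf algebras of order $p$}, J. Algebra \textbf{199} (1998), 430--454.
\bibitem[AGI]{AGI} I. Angiono and A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type II: all liftings are cocycle deformations}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 5.
\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini and D. \c Stefan, \emph{Hochschild cohomology of algebras in monoidal categories and splitting morphisms of bialgebras}, arXiv:math/0212326.
\bibitem[CN]{CN} Y.-L. Cheng and S.-H. Ng, \emph{On Hopf algebras of dimension $4p$}, J. Algebra \textbf{328} (2011), 399--419; arXiv:1005.1267.
\bibitem[CM]{CM} A. Connes and H. Moscovici, \emph{Cyclic cohomology and Hopf algebras}, Lett. Math. Phys. \textbf{48} (1999), 97--108.
\bibitem[Doi]{Doi} Y. Doi, \emph{The trace formula for braided Hopf algebras}, Comm. Algebra \textbf{28} (2000), 1881--1895.
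\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{On the quasi-exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{9} (2002), 277--287; arXiv:math/0109196.
\bibitem[FMS]{FMS} D. Fischman, S. Montgomery and H.-J. Schneider, \emph{Frobenius extensions of subalgebras of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4857--4895.
\bibitem[GLL]{GLL} X. Guo, Y. Li and W. Lu, \emph{A cyclic trace formula and the classification of Hopf algebras of prime dimension}, arXiv:2612.40999.
\bibitem[KMN]{KMN} Y. Kashina, S. Montgomery and S.-H. Ng, \emph{On the trace of the antipode and higher indicators}, Israel J. Math. \textbf{188} (2012), 57--89.
\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.
\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.
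\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.
\bibitem[LL]{LL} S. Lentner and A. Lochmann, \emph{Factorization of graded traces on Nichols algebras}, arXiv:1403.4287.
\bibitem[Ra75]{Ra75} D. E. Radford, \emph{On the coradical of a finite-dimensional Hopf algebra}, Proc. Amer. Math. Soc. \textbf{53} (1975), 9--15.
\bibitem[Ra76]{Ra76} D. E. Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.
\bibitem[Ra85]{Ra85} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.
\bibitem[Ra90]{Ra90} D. E. Radford, \emph{The group of automorphisms of a semisimple Hopf algebra over a field of characteristic $0$ is finite}, Amer. J. Math. \textbf{112} (1990), 331--357.
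\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.
\bibitem[So]{So} Y. Sommerh\"auser, \emph{Triviality theorems for Yetter-Drinfel'd Hopf algebras}, arXiv:1503.09181.
\bibitem[St]{St} D. \c Stefan, \emph{The set of types of $n$-dimensional semisimple and cosemisimple Hopf algebras is finite}, J. Algebra \textbf{193} (1997), 571--580.
\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$ are trivial}, arXiv:2611.39864.
\end{thebibliography}
\end{document}
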